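# Estimation in the convolution structure density model: adaptation over anisotropic classes of unbounded functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation under $\mathbb L_p$-loss in the convolution structure density model on $\mathbb R^d$, without assuming that the target function or the density of the observations is bounded. For every anisotropic Nikol'skii class, every moderate degree of ill-posedness and arbitrary Lebesgue norm constraints on these two functions, we characterize consistency and find the exponent of the minimax risk. One estimator attains this exponent on all the classes. Outside a null set of parameters it attains the exact order of the minimax risk. New zones appear when the noise smooths only weakly, and there can be more than three of them for a single isotropic class.

## 1. Introduction

Let $Z_1,\dots,Z_n$ be independent vectors of $\mathbb R^d$ with probability density
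$$\mathfrak p=Gf:=(1-\alpha)f+\alpha\, g\star f .$$
Here $\alpha\in[0,1]$ and $g\in\mathbb L_1$ are known, while $f\in \mathbb L_1$ is unknown and may change sign. When $f$ and $g$ are densities, the model covers direct observations ($\alpha=0$), partial contamination ($0<\alpha<1$) and deconvolution ($\alpha=1$). We write $\check F$ for the Fourier transform of $F$ and put $\check G=1-\alpha+\alpha\check g$. For $1\le p<\infty$ let
$$\mathcal R_n[\hat f;\mathbb F]=\sup_{f\in\mathbb F}\big(\mathbb E_f\|\hat f-f\|_p^p\big)^{1/p},\qquad \phi_n(\mathbb F)=\inf_{\hat f}\mathcal R_n[\hat f;\mathbb F].$$

### 1.1. Adaptive estimation

Let $\vec\beta,\vec L\in(0,\infty)^d$ and $\vec r\in[1,\infty]^d$, and fix integers $\ell_j>\beta_j$. The Nikol'skii class $\mathbb N_{\vec r,d}(\vec\beta,\vec L)$ is defined by
$$\|f\|_{r_j}\le L_j,\qquad \|\Delta^{\ell_j}_{h,j}f\|_{r_j}\le L_j|h|^{\beta_j},\qquad h\in\mathbb R,\ j=1,\dots,d,$$
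where $\Delta_{h,j}$ is the difference with step $h$ in the $j$-th variable. For $q,u\in[1,\infty]$, $R>1$ and $Q>0$ we consider
$$\mathbb F=\big\{f\in\mathbb N_{\vec r,d}(\vec\beta,\vec L):\ Gf\text{ is a density},\ \|f\|_1\le R,\ \|f\|_q\le Q,\ \|Gf\|_u\le Q\big\}.\tag{1.1}$$
The constraint involving $q$ is dropped when $q=1$, and likewise for $u$. An estimator that does not depend on the parameters of $\mathbb F$ is *optimally adaptive* on those classes where $\mathcal R_n[\hat f;\mathbb F]=O(\phi_n(\mathbb F))$.

### 1.2. Historical notes

**Direct case, $\alpha=0$.** Bounded densities are treated by Donoho et al. (1996), Juditsky and Lambert-Lacroix (2004) and Goldenshluger and Lepski (2014), among others. On $[0,1]$, unboundedness is known to change the rate: see Birgé (2014) for $p=2$, and Sart (2021), whose estimator is minimax or nearly minimax for general $p$. Goldenshluger and Lepski (2020) obtained a lower bound of this type for anisotropic classes.

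**Intermediate case, $0<\alpha<1$.** This model goes back to Hesse (1995). Lepski (2018) obtained optimal adaptation for $\vec r=(p,\dots,p)$.

**Deconvolution case, $\alpha=1$.** Comte and Lacour (2013) and Rebelles (2016) also treat $\vec r=(p,\dots,p)$. Lower bounds for general $\vec r$ are due to Lepski and Willer (2017a).

The closest work is Lepski and Willer (2017b), cited below as [LW]; see also Lepski and Willer (2019). Theorem 3 of [LW] concerns $q=\infty$. Theorem 4 of [LW] concerns $\alpha=1$, $u=\infty$ and $p>1/\min_j\mu_j$, where $\mu_j$ are the degrees of ill-posedness. Both lose a logarithm outside the sparse zone. That paper leaves open the unbounded case for $\alpha<1$ and the range $p\le1/\min_j\mu_j$, and it defers the general scale (1.1) to a sequel, which we have not found in print. We treat the whole scale (1.1).

### 1.3. Assumptions on the function $g$

Let $\mu\in(0,\infty)^d$ if $\alpha=1$, and $\mu=0$ if $\alpha<1$.

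**Assumption 1.** $|\check G(t)|\ge c\prod_j(1+|t_j|)^{-\mu_j}$ on $\mathbb R^d$, for some $c>0$.

**Assumption 2** (void if $\alpha<1$). For every $I\subseteq\{1,\dots,d\}$, including $I=\emptyset$, the derivative $\mathfrak D^I\check g=(\prod_{j\in I}\partial_j)\check g$ is continuous and
$$|\mathfrak D^I\check g(t)|\le C\prod_{j=1}^d(1+|t_j|)^{-\mu_j}\prod_{j\in I}(1+|t_j|)^{-1}.$$

Assumption 1 is the one used for the upper bounds of [LW]. Both assumptions hold, for example, for products of Laplace densities and Gamma densities of any shape.

### 1.4. Lower bound for the minimax $\mathbb L_p$-risk

Inequalities between vectors are coordinatewise. We put $|k|=\sum_jk_j$ for $k\ge0$, and $2^kx=(2^{k_j}x_j)_j$. Let $r^*=\max_j r_j$ and
$$\frac1\beta=\sum_j\frac{2\mu_j+1}{\beta_j},\quad \frac1\omega=\sum_j\frac{2\mu_j+1}{\beta_jr_j},\quad X=\sum_j\frac{\mu_j}{\beta_j},\quad Y=\sum_j\frac{\mu_j}{\beta_jr_j},$$
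$$\sigma=\frac{\sum_j(\beta_jr_j)^{-1}-1}{\sum_j\beta_j^{-1}},\qquad y=\frac1{r^*}\wedge\frac1q\wedge\sigma,\qquad t^*=y\wedge\frac{Y+1/u}{1+X}.$$
Note that $t^*\le y\le\sigma<1$. For $k\in[0,\infty)^d$ and $s\in\mathbb R$ define
$$A_0(k,s)=s\wedge\frac sq\wedge\min_j\Big(\frac s{r_j}-\beta_jk_j\Big),\qquad A(k,s)=A_0(k,s)\wedge\Big(\frac su+\mu\cdot k\Big),$$
$$W(k,s)=\max_{0\le K\le k}\big\{A(K,s\wedge|K|)-\mu\cdot K\big\}.\tag{1.2}$$
On the cone $\mathcal C=\{(a,s):a\le s\wedge t^*s\}$ put
$$k_j(a,s)=\frac{s/r_j-a}{\beta_j},\qquad \Gamma(a,s)=W\big(k(a,s),s\big)+\frac s\omega-\Big(2+\frac1\beta\Big)a .$$

To interpret these quantities, take a set of measure $2^{-s}$ made of boxes with sides $2^{-k_j}$. Bumps on these boxes can have height $2^{A(k,s)}$ within $\mathbb F$. The average of $\mathfrak p$ on the set, which governs the variance, can reach $2^{W(k,s)}$. Bumps of height $2^a$ cannot be recovered as long as $n\le2^{\Gamma(a,s)}$.

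For $t^*<1/p<1$ the rate exponent is
$$\varrho=\min\{s/p-a:\ (a,s)\in\mathcal C,\ \Gamma(a,s)\ge1\}>0.\tag{1.3}$$
Put $\eta(t)=W(k(t,1),1)$. By homogeneity (Lemma 1 below),
$$\varrho=\frac{1-1/p}{1+1/\beta-1/\omega}\ \wedge\ \frac1{2+1/\beta}\ \wedge\ \inf_{t\le t^*}\frac{1/p-t}{\eta(t)+1/\omega-(2+1/\beta)t}.\tag{1.4}$$

The feasible set in (1.3) is a convex polyhedron that does not depend on $p$. The minimizer $(a_0,s_0)$ is therefore unique except for finitely many $p$, which we call *critical*. For noncritical $p$ put $k_0=k(a_0,s_0)$, and call $p$ *sparse* if $W(k_0,s')=W(k_0,s_0)$ for some $s'<s_0$. Let
$$\delta_n=n^{-1}\ln n\ \text{ if $p$ is sparse},\qquad \delta_n=n^{-1}\ \text{ otherwise}.$$

**Theorem 1.** *Let $g$ be a probability density satisfying Assumptions 1 and 2, and let $L_j>1$ whenever $r_j=1$.*

1. *If $p=1$ or $1/p\le t^*$, then $\liminf_n\phi_n(\mathbb F)>0$.*
2. *Otherwise $\liminf_n\delta_n^{-\varrho}\phi_n(\mathbb F)>0$.*
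3. *If $\alpha<1$, both assertions hold for the subclass of probability densities in $\mathbb F$. If $\alpha=1$ and $u=1$, they hold for this subclass with $1/n$ in place of $\delta_n$.*

## 2. Adaptive estimation over the scale of anisotropic Nikol'skii classes

### 2.1. Selection rule

Let $\varphi$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $\varphi_0=\varphi$ and $\varphi_i(t)=\varphi(2^{-i}t)-\varphi(2^{1-i}t)$ for $i\ge1$. For $k\in\mathbb N^d$ let $P_k$ be the Fourier multiplier with symbol $\varphi_k(t)=\prod_j\varphi_{k_j}(t_j)$. Let $\chi$ be a real Schwartz function with $\check\chi=1$ on $[-2,2]^d$ and $\check\chi=0$ outside $[-3,3]^d$. Define
$$\check\psi_k(t)=2^{-\mu\cdot k}\frac{\varphi_k(2^kt)}{\check G(2^kt)},\quad \Psi_k(z)=\big(\psi_k(l-2^kz)\big)_{l\in\mathbb Z^d},\quad \tilde\theta_k=\sum_{i=1}^n\Psi_k(Z_i),\quad c_k=\frac{2^{|k|+\mu\cdot k}}n .$$
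With $\theta_k=\mathbb E_f\tilde\theta_k$, the sampling formula gives
$$c_k\theta_{k,l}=P_kf(2^{-k}l),\qquad P_kf=c_k\sum_l\theta_{k,l}\,\chi(2^k\cdot-l).\tag{2.1}$$

For a sequence $x$ tending to zero let $x_1^*\ge x_2^*\ge\dots$ be its ordered absolute values, and put
$$\|x\|_{(J)}=\frac1J\sum_{i\le J}x_i^*=\sup_{h\in\mathcal H_J}\langle h,x\rangle,\qquad \mathcal H_J=\{h:\|h\|_\infty\le 1/J,\ \|h\|_1\le1\}.$$
With independent random signs $\epsilon_i$, define
$$\hat R_{k,J}=\mathbb E_\epsilon\Big\|\sum_i\epsilon_i\Psi_k(Z_i)\Big\|_{(J)},\quad \hat V_{k,J}=\sup_{h\in\mathcal H_J}\sum_i\langle h,\Psi_k(Z_i)\rangle^2,\quad b_{k,J}=\sup_z\|\Psi_k(z)\|_{(J)},$$
$$\hat U_{k,J}(x)=1+C_0\Big(\hat R_{k,J}+\sqrt{x\hat V_{k,J}}+x\,b_{k,J}\Big).$$
The first threshold is $\hat U_{k,J}(x_k)$, where $x_k=2pB(1+|k|)$ and $B=2+\max_j\mu_j$.

A second threshold is needed when the least favorable function is a single peak containing a bounded number of observations. It uses coincidence counts. Let $N_{k,l}=\#\{i:2^kZ_i\in l+[0,1)^d\}$ and
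$$T_{k,m}=\sum_l\binom{N_{k,l}}m,\qquad \hat x_k=\inf_{m\ge2}\gamma_m\ln(e+T_{k,m}),\qquad \hat U'_{k,J}=1+\hat R_{k,J}+\|N_k\|_{(J)}^{1/2}.$$
The absolute constant $C_0$ and the numbers $\gamma_m\ge1$ are fixed in Section 4.4. They do not depend on $n$ or $\mathbb F$. Set
$$\Xi_{k,J}=\hat U_{k,J}(x_k)\wedge\hat x_k\hat U'_{k,J},\tag{2.2}$$
which is nonincreasing in $J$.

Rank the coordinates of $\tilde\theta_k$ by decreasing absolute value. Keep the coordinate of rank $J$ if its absolute value exceeds $2\Xi_{k,\lceil J/2\rceil}$, and replace it by zero otherwise. Call the result $\hat\theta_k$. Our estimator is
$$\hat f=\sum_{|k|\le n}c_k\sum_l\hat\theta_{k,l}\,\chi(2^k\cdot-l).$$
We denote by $\hat f^\circ$ the same estimator with $\Xi_{k,J}=\hat U_{k,J}(x_k)$.

The construction borrows several known ideas: band-limited deconvolution (Pensky and Vidakovic, 1999), tensor decompositions for anisotropy (Neumann, 2000), thresholds depending on the rank (Abramovich et al., 2006), and empirical Rademacher averages (Bartlett et al., 2005).

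### 2.2. Main results

Consider the following conditions.

- **(a)** $u\vee q\vee r^*=\infty$, or $y<\min_j\mu_j$.
- **(b)** $\mu_1=\dots=\mu_d\ne y$.
- **(c)** $\mu$ lies outside a finite union of hyperplanes, which depends only on $\vec\beta,\vec r,q$ and is described in Section 4.1.

**Theorem 2.** *Let $1<p<\infty$ and let $g$ satisfy Assumptions 1 and 2. For every class (1.1) with $t^*<1/p$ there is $C<\infty$ such that the following holds for all large $n$.*

1. *$\mathcal R_n[\hat f;\mathbb F]\le C(\ln n)^{1/p}\,(n^{-1}\ln^{d+1}n)^{\varrho}$.*
2. *Under any one of (a), (b), (c),*
$$\mathcal R_n[\hat f;\mathbb F]\le C\begin{cases}\delta_n^{\varrho},& p\text{ not critical},\\ (\ln n)^{1/p}(n^{-1}\ln n)^{\varrho},& p\text{ critical}.\end{cases}$$

**Theorem 3.** *Let $1<p<\infty$ and let $g$ satisfy Assumption 1 only. If $u\vee q\vee r^*=\infty$ and $t^*=y<1/p$, then $\hat f^\circ$ obeys the bounds in the second assertion of Theorem 2.*

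Thus, in the setting of Theorem 1, uniformly consistent estimation is possible if and only if $t^*<1/p<1$, and then $\varrho$ is the minimax exponent. Under (a), (b) or (c), for noncritical $p$, we have $\phi_n(\mathbb F)\asymp\delta_n^\varrho$ and $\hat f$ is optimally adaptive. We list some consequences.

$1^0$. *Closed form.* Under (a), $\eta\equiv0$. If all $\mu_j$ are equal, $\eta\equiv(y-\mu_1)_+\wedge1/u$. Whenever $\eta$ is constant,
$$\varrho=\begin{cases}\dfrac{1-1/p}{1+1/\beta-1/\omega},& p<\dfrac{2+1/\beta}{1+1/\omega},\\[3mm] \dfrac1{2+1/\beta},&\dfrac{2+1/\beta}{1+1/\omega}<p<\dfrac{2+1/\beta}{\eta+1/\omega},\\[3mm] \dfrac{1/p-t^*}{\eta+1/\omega-(2+1/\beta)t^*},& p>\dfrac{2+1/\beta}{\eta+1/\omega}.\end{cases}\tag{2.3}$$
Only the two break points can be critical. The logarithm in $\delta_n$ is present exactly when $p$ is in the third zone and $\eta=0$.

$2^0$. *Unbounded case, $\alpha<1$.* Here $t^*=y\wedge1/u$ and $\eta=(t^*)_+$. If $t^*>0$, the dense zone is shorter than for bounded functions, and the order in the third zone is exactly $n^{-\varrho}$. For $t^*=\sigma>0$ the exponent there is $(1/p-\sigma)/(1-\sigma)$, which for $\alpha=0$ is that of the lower bound of Goldenshluger and Lepski (2020). No smoothness of $\check g$ is required for either bound.

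$3^0$. *Bounded $\mathfrak p$, arbitrary $p$.* Let $\alpha=1$, $u=\infty$ and $q=1$. If $y<1/p<\min_j\mu_j$, then
$$y(1+X)-Y=y-\mu\cdot k(y,1)\le y-\min_j\mu_j<0,$$
so $t^*=y$. The equality $t^*=y$ also holds whenever $q=\infty$. As regards the dependence on $n$, Theorem 3 therefore contains Theorems 3 and 4 of [LW] under their assumption on $g$. It removes their logarithms inside the tail and dense zones, and their restrictions $r_j>1$ and $\beta_j\le\ell$.

In the range left open by [LW], one can have $t^*=Y/(1+X)<y$. The exponent then changes and the consistency zone grows. For example, if $d=1$ and $r_1(\beta_1+\mu_1)<1$, the exact order in the third zone is
$$(n^{-1}\ln n)^{\,r_1(\beta_1+\mu_1)/p-\mu_1}.$$

$4^0$. *Additional zones.* For unequal $\mu_j$ the function $\eta$ may have corners. Take $d=2$, $\beta_1=\beta_2=1/2$, $r_1=r_2=q=u=1$ and $\mu=(1/4,1)$. In (1.2) it is optimal to take $K_2=0$. Hence $\eta(t)=\frac14\wedge\frac{1-t}2$, while $t^*=3/4$ and $1/\beta=1/\omega=9$. For $1<p<4/3$ we get
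$$\varrho=\Big(1-\frac1p\Big)\wedge\frac1{11}\wedge\frac4{15}\Big(\frac1p-\frac12\Big)\wedge\frac87\Big(\frac1p-\frac34\Big).$$
All four terms occur, with transitions at $p=11/10$, $44/37$ and $23/19$. By Theorem 1, this is also the minimax exponent in the ordinary deconvolution of probability densities.

### 2.3. Open problems

The power of the logarithm remains undetermined in three situations: for critical $p$, when none of (a)–(c) holds, and over probability densities when $\alpha=1$ and $p$ is sparse. Our lower bound for probability densities with $\alpha=1$ requires $u=1$. We also do not track the dependence of the constants on $\vec L$, which [LW] do.

## 3. Proof of Theorems 1–3

The symbol $\lesssim$ hides constants independent of $n,k,J$ and $f\in\mathbb F$. We write
$$[\xi]_w=(\mathbb E|\xi|^w)^{1/w},\qquad \zeta_k=\tilde\theta_k-\theta_k,\qquad \lambda_k=\mathbb E_fN_k.$$
Fix a probability density $\Omega$ with spectrum in $[-1,1]^d$ and $\Omega(x)\asymp\prod_j(1+x_j^2)^{-1}$. One may take the tensor power of the average of the Fejér kernel and its shift by $\pi$. Put $\Omega_k=2^{|k|}\Omega(2^k\cdot)$.

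### 3.1. Known results used in the proofs

**(T1)** If $F$ has spectrum in a fixed cube, then $F$ equals its convolution with a fixed Schwartz function. Hence $|F|\lesssim\Omega\star|F|$ and $\|(\sup_{l+[0,1]^d}|F|)_l\|_w\lesssim\|F\|_w$ for $1\le w\le\infty$. Also, $\|\sum_lx_l\chi(\cdot-l)\|_w\lesssim\|x\|_w$ for any Schwartz function $\chi$.

**(T2)** (Hoffman, 1952.) Let $E$ be a minimum of finitely many affine functions, bounded above on a polyhedron. On this polyhedron,
$$E(z)\le\max E-c\operatorname{dist}(z,\operatorname{Argmax}E).$$
The constant $c>0$ depends only on the linear parts of the functions and of the constraints.

**(T3)** (Ledoux and Talagrand, 1991, Theorem 6.20, after centering.) If $S$ is a sum of independent random vectors with seminorms at most $b$, then $[\,\|S\|\,]_w\le C_w(\mathbb E\|S\|+b)$.

**(T4)** (Bartlett et al., 2005, Theorem 2.1.) Let the functions $F$ of a separable symmetric class satisfy $|F|\le b$ and $n\mathbb EF^2(Z_1)\le V$. With probability at least $1-2e^{-x}$ and an absolute constant $C$,
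$$\sup_F\sum_i\big(F(Z_i)-\mathbb EF(Z_i)\big)\le C\Big(\mathbb E_\epsilon\sup_F\sum_i\epsilon_iF(Z_i)+\sqrt{xV}+xb\Big).$$

**(T5)** Let $1<p<\infty$. If $\|F_s\|_\infty\le m_s$ and $\|F_s\|_1\le2^{-s}m_s$ for $s\in\mathbb Z$, then $\|\sum_sF_s\|_p^p\lesssim\sum_s2^{-s}m_s^p$. This is the $J$-method form of $(\mathbb L_1,\mathbb L_\infty)_{1-1/p,p}=\mathbb L_p$ (Bergh and Löfström, 1976, Chapters 3 and 5).

### 3.2. Auxiliary statements

The lemmas are proved in the Appendix and the propositions in Section 4.

**Lemma 1.**

*(i) $W$ is concave, piecewise linear, positively homogeneous and nondecreasing in $k$ and $s$. For $s\le0$ it equals $s$.*

*(ii) $(a,s)\in\mathcal C$ if and only if $k=k(a,s)$ satisfies $k\ge0$, $s\le|k|$ and $A(k,s)=a$. In this case $W(k,s)\ge a-\mu\cdot k$ and*
$$\Gamma(a,s)=W(k,s)+|k|+2\mu\cdot k-2a\ \ge\ |k|+\mu\cdot k-a.\tag{3.1}$$
*The right side is positive unless $(a,s)=0$.*

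*(iii) $A_0(K,S)\le yS$ for $0\le S\le|K|$. Under (a), $W(k,s)=s\wedge0$. If all $\mu_j$ are equal, then $\eta\equiv(y-\mu_1)_+\wedge1/u$ and $W(k,s)\le s\wedge\eta s$.*

**Lemma 2.** *Under Assumption 1, $\sup_k\|\check\psi_k\|_\infty<\infty$. Under Assumptions 1 and 2, $\sup_k\|\psi_k\|_1<\infty$, and for $1\le w\le\infty$,*
$$\|GP_kF\|_w\asymp2^{-\mu\cdot k}\|P_kF\|_w .$$
*Moreover, under both assumptions, $\|G^{-1}F\|_w\lesssim2^{\mu\cdot k}\|F\|_w$ if $F\in\mathbb L_1$ has spectrum in $\{|t_j|\le2^{k_j+4}\ \forall j\}$.*

For the rest of this subsection, $t^*<1/p<1$. Put $\bar A=A$ in the setting of Theorem 2 and $\bar A=A_0$ in that of Theorem 3. Put $\bar W(k,s)=s\wedge\eta s$ under (b) and $\bar W=W$ otherwise. For $\nu>0$, $k\ge0$ and $s'\le s\le|k|$ let
$$E_\nu(k,s,s')=\Big[\bar A(k,s)\wedge\tfrac12\big(\bar W(k,s')+|k|+2\mu\cdot k-\nu\big)\Big]-s/p,$$
$$E'_\nu(k,s)=\big[\bar A(k,s)\wedge(|k|+\mu\cdot k-\nu)\big]-s/p .$$
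Let $O$ be the set of points $(k(a,s),s)$ such that $(a,s)$ minimizes (1.3). It is a point or, for critical $p$, a bounded segment parametrized by $s$. Put $d_\nu=\operatorname{dist}((k,s),\nu O)$.

**Lemma 3.** *For some $c>0$,*
$$\bar A(k,s)-s/p\le-c(|k|+|s|),\tag{3.2}$$
$$E_\nu(k,s,s)\vee E'_\nu(k,s)\le-\varrho\nu-c\,d_\nu.\tag{3.3}$$
*If $p$ is neither critical nor sparse, then also*
$$E_\nu(k,s,s')\le-\varrho\nu-c\,(d_\nu+s-s').\tag{3.4}$$

From now on, a rank $J\ge1$ and the variable $s$ are linked by $J=2^{|k|-s}$. Put
$$\bar\lambda_{k,J}=n2^{\bar W(k,s)-|k|}$$
if (a), (b) or (c) holds. Otherwise multiply this expression by $(1+|k|)^d$.

**Proposition 1.** $c_k\theta^*_{k,J}\lesssim2^{\bar A(k,s)}$ *and* $\|\lambda_k\|_{(J)}\lesssim\bar\lambda_{k,J}$.

For integers $s\le|k|$ define
$$\mathfrak m_{k,s}=2^{-s/p}c_k\big(\theta^*_{k,J}\wedge[\Xi_{k,J}]_p\big),\qquad \mathcal E_n=\sum_kc_k2^{-|k|/p}\Big(\sum_{J\ge1}\mathbb E(\zeta^*_{k,J}-\Xi_{k,J})_+^p\Big)^{1/p}.$$

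**Proposition 2.** *For either choice of thresholds, the $\mathbb L_p$-risk of the estimator at $f$ is at most a constant times*
$$\Big(\sum_{s\in\mathbb Z}\Big(\sum_{k:|k|\ge s}\mathfrak m_{k,s}\Big)^p\Big)^{1/p}+\mathcal E_n+\sum_{|k|>n}\|P_kf\|_p.\tag{3.5}$$

**Proposition 3.** *For each fixed $\varepsilon>0$,*
$$[\Xi_{k,J}]_p\lesssim\sqrt{\bar\lambda_{k,J}(\ln n+|k|)}+\ln n+|k|,\tag{3.6}$$
$$[\Xi_{k,J}]_p\lesssim D\Big(1+\sum_{i\ge0}2^{\varepsilon i}\,\bar\lambda_{k,2^iJ}^{1/2}\Big),\qquad D=1+\frac{|k|}{\sqrt J}.\tag{3.7}$$
*In the setting of Theorem 2, (3.7) also holds with $D=\ln(e+\|\lambda_k\|_m)$, for each fixed integer $m\ge2$.*

**Proposition 4.** $\ \mathcal E_n\lesssim n^{1/p-1}+n^{-1/2}\ln n+\sum_kc_k2^{-|k|/p}(\|\theta_k\|_\infty\wedge1).$

### 3.3. Proof of Theorems 2 and 3

$1^0$. *Remainders.* By (2.1), Proposition 1 and (3.2),
$$\|P_kf\|_p+\sum_s\mathfrak m_{k,s}\lesssim\sum_{s\le|k|}2^{\bar A(k,s)-s/p}\lesssim2^{-c|k|}.$$
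So the last term of (3.5) is $O(1/n)$. Up to the same error, the first term may be restricted to $|k|\le C\ln n$.

By Proposition 1, the sum in Proposition 4 is $\lesssim\sum_k2^{E'_\nu(k,|k|)}$ with $\nu=\log_2n$. The set $O$ has at most one point on the hyperplane $s=|k|$. Indeed, $|k(a,s)|=s$ means $a=\sigma s$, whereas minimizers satisfy $s/p-a=\varrho>0$. Hence (3.3) bounds this sum by $Cn^{-\varrho}$. Since $\varrho\le1-1/p$ and $\varrho<1/2$ by (1.4), we obtain $\mathcal E_n\lesssim n^{-\varrho}$.

$2^0$. *Bounds with a logarithm.* Take $2^\nu=n/\ln n$ under (a), (b) or (c), and $2^\nu=n/\ln^{d+1}n$ otherwise. For $|k|\le C\ln n$, Proposition 1, (3.6) and (3.3) give
$$\mathfrak m_{k,s}\lesssim2^{E_\nu(k,s,s)}+2^{E'_\nu(k,s)}\lesssim2^{-\varrho\nu-cd_\nu}.$$
The first term of (3.5) is therefore $\lesssim2^{-\varrho\nu}$ if $O$ is a point, and $\lesssim\nu^{1/p}2^{-\varrho\nu}$ if $O$ is a segment. This proves all the claims except the bound $Cn^{-\varrho}$.

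$3^0$. *The bound without a logarithm.* Assume (a), (b) or (c), and let $p$ be neither critical nor sparse. Take $\nu=\log_2n$. With $\varepsilon$ small, (3.7), (3.3) and (3.4) yield
$$\mathfrak m_{k,s}\lesssim D\Big(2^{E'_\nu(k,s)}+\sum_{i\ge0}2^{\varepsilon i+E_\nu(k,s,s-i)}\Big)\lesssim D\,n^{-\varrho}2^{-cd_\nu}.$$
It suffices to show that one admissible choice of $D$ satisfies $D\lesssim1+d_\nu$.

Suppose first that $s_0<|k_0|$, and take $D=1+|k|/\sqrt J$. If $d_\nu\le\kappa\nu$ with $\kappa$ small, then $J$ exceeds a fixed positive power of $n$ and $D\lesssim1$. Otherwise $|k|\lesssim d_\nu$.

Suppose now that $s_0=|k_0|$. Then $s_0>0$, since $(a_0,s_0)\ne0$. Under (a) this would make $p$ sparse, so we are in the setting of Theorem 2. As $p$ is not sparse, the maximum defining $W(k_0,s_0)$ is attained only at $K=k_0$. Thus $W(k_0,s_0)=a_0-\mu\cdot k_0$, and the equality $\Gamma(a_0,s_0)=1$ becomes
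$$|k_0|-W(k_0,s_0)=1.$$
The concave piecewise linear function $\bar W(k_0,\cdot)$ has a positive left derivative $c'$ at $s_0$. Since $\bar W$ is Lipschitz, for every rank $J'$,
$$\bar\lambda_{k,J'}=2^{\nu-|k|+\bar W(k,|k|-\log_2J')}\le2^{Cd_\nu}(J')^{-c'}.$$
For $m>1/c'$ this gives $\|\lambda_k\|_m\lesssim2^{Cd_\nu}$. The second choice of $D$ is then $\lesssim1+d_\nu$. ∎

### 3.4. Proof of Theorem 1

$1^0$. *Parameters.* For assertion 2 let $(a,s)$ minimize (1.3). For assertion 1 put $\delta_n=1/n$, and let $(a,s)$ be the multiple of $(-1,-1)$ or of $(t^*,1)$ with $\Gamma(a,s)=1$ and $s/p-a\le0$. In both cases we prove
$$\phi_n(\mathbb F)\gtrsim\delta_n^{\,s/p-a}.\tag{3.8}$$

Put $k=k(a,s)$ and $W=W(k,s)$. If $s\ge0$, choose a maximizer $K$ in (1.2) with $|K|\le s$. This is possible because the maximized expression is nonincreasing in $K$ on $\{|K|\ge s\}$. If $p$ is sparse, choose it with $|K|<s$. If $s<0$, take $K=(s,0,\dots,0)$. With $S=\sum_jK_j$ and $K^+=K\vee0$, Lemma 1 gives $K\le k$, $S\le s\le|k|$ and
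$$W+\mu\cdot K^+\le A(K^+,S),\quad a\le A(k,s),\quad a-\mu\cdot k\le W,\quad W+|k|+2\mu\cdot k-2a=1.\tag{3.9}$$
Multiply $a,s,k,K,W$ by $\nu=\log_2(1/\delta_n)$, round $k$ up and $K,s$ down, and keep the same names. Then $K\le k$ and $S\le s\le|k|$ still hold. Relations (3.9) hold up to $O(1)$, with $\nu$ in place of $1$.

$2^0$. *The family.* Let $\mathfrak w$ be the tensor power of the Meyer wavelet. It is a Schwartz function with orthonormal integer shifts and spectrum in $\{2\pi/3\le|t_j|\le8\pi/3\ \forall j\}$.

Split $\mathcal D=\prod_j\{0,\dots,2^{k_j-K_j}-1\}$ into $J=2^{|k|-s}$ groups of size $2^{s-S}$. Consider the vectors $\tau\in\{0,\pm1\}^{\mathcal D}$ with exactly one nonzero entry in each group. By the Gilbert–Varshamov bound, there are $M\ge2$ of them at mutual Hamming distance at least $J/4$, with
$$\ln M\gtrsim J(1+s-S)\gtrsim Jn\delta_n.\tag{3.10}$$
We add $\tau=0$ to this collection. For a small constant $\kappa>0$ and a large constant $T$ put
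$$\mathfrak b=\kappa2^W\Omega(2^K\cdot),\qquad \mathfrak h_\tau=\kappa^22^{a-\mu\cdot k}\sum_{l\in\mathcal D}\tau_l\,\mathfrak w(2^k\cdot-l),\qquad f^\circ=T^{-d}\Omega(\cdot/T),$$
$$f_\tau=\Big(1-\int\mathfrak b\Big)f^\circ+G^{-1}(\mathfrak b+\mathfrak h_\tau).$$

Summing in each coordinate shows that $\sum_{l\in\mathcal D}|\mathfrak w(2^kx-l)|\lesssim\Omega(2^Kx)$. Therefore
$$|\mathfrak h_\tau|\lesssim\kappa2^{a-\mu\cdot k-W}\,\mathfrak b\lesssim\kappa\mathfrak b.\tag{3.11}$$
Also $\int\mathfrak h_\tau=0$ and $\int\mathfrak b=\kappa2^{W-S}\lesssim\kappa$. So $Gf_\tau$ is a density, and $Gf_0\ge\mathfrak b$.

We have $\|\mathfrak b\|_w\lesssim\kappa2^{W-S/w}$ and $\|\mathfrak h_\tau\|_w\lesssim\kappa^22^{a-\mu\cdot k-s/w}$. By (3.9), both are $\lesssim\kappa$ for $w=u$. By Lemma 2 and (3.9),
$$\|G^{-1}\mathfrak b\|_w\lesssim\kappa2^{A(K^+,S)-S/w},\qquad \|G^{-1}\mathfrak h_\tau\|_w\lesssim\kappa2^{A(k,s)-s/w}.\tag{3.12}$$
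For $w\in\{1,q\}$ these bounds are $\lesssim\kappa$. For $w=r_j$ they are $\lesssim\kappa2^{-\beta_jK_j^+}$ and $\lesssim\kappa2^{-\beta_jk_j}$ respectively.

If $F$ has spectrum in $\{|t_j|\le H\}$, Bernstein's inequality gives $\|\Delta^{\ell_j}_{h,j}F\|_{r_j}\lesssim(H|h|)^{\beta_j}\|F\|_{r_j}$. Apply this to the three summands of $f_\tau$. Since $R>1$, and $L_j>1$ when $r_j=1$, we get $f_\tau\in\mathbb F$ for $T$ large and $\kappa$ small.

$3^0$. *Separation and divergence.* The spectrum of $\mathfrak h_\tau$ meets only the blocks $P_{k'}$ with $k'-k$ bounded. Lemma 2 and orthonormality give, for $\tau\ne\tau'$,
$$\|f_\tau-f_{\tau'}\|_p\gtrsim2^{\mu\cdot k}\|\mathfrak h_\tau-\mathfrak h_{\tau'}\|_p\gtrsim\kappa^22^{a-s/p}.$$
By (3.11) and (3.9), the Kullback divergence of $\mathbb P_{f_\tau}$ from $\mathbb P_{f_0}$ is at most
$$n\int\mathfrak h_\tau^2/\mathfrak b\lesssim n\kappa^3J\,2^{2a-2\mu\cdot k-W-|k|}\lesssim\kappa^3Jn\delta_n .$$
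By (3.10), this is below $\frac1{10}\ln M$ for small $\kappa$. Under this condition, Theorem 2.5 of Tsybakov (2009) bounds the minimax risk from below by a constant times the separation. This is (3.8).

$4^0$. *Probability densities.* If $\alpha<1$, omit $G^{-1}$ in the definition of $f_\tau$. These functions are densities, and $G$ increases neither the $\mathbb L_u$-norm nor the divergence.

Let $\alpha=1$, $u=1$ and $\delta_n=1/n$. Now (3.10) can be achieved with sign vectors supported on one fixed set $\mathcal D'$ of $J$ indices. Let $x_0$ maximize $g\star\mathfrak b$. Replace $G^{-1}\mathfrak b$ by $\mathfrak b_1+\mathfrak b_2$, where
$$\mathfrak b_1=2^{\mu\cdot K^+}\mathfrak b(\cdot+x_0),\qquad \mathfrak b_2=C\kappa^22^{a-\mu\cdot k}\,\Omega_k\star\sum_{l\in\mathcal D'}\big|G^{-1}\mathfrak w(2^k\cdot-l)\big|,$$
and adjust the weight of $f^\circ$ so that $\int f_\tau=1$.

By (T1), $\mathfrak b_2\ge|G^{-1}\mathfrak h_\tau|$ for $C$ large, so $f_\tau\ge0$. The functions $\mathfrak b_1,\mathfrak b_2$ are band-limited at the scales $K^+,k$ and satisfy the two bounds (3.12). For $\mathfrak b_2$, this follows from Lemma 2 when $w=1$, from Lemma 2 and (T1) when $w=\infty$, and then from Hölder's inequality. Thus $f_\tau\in\mathbb F$.

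Finally, $\Omega(x+x')\gtrsim\Omega(x)\Omega(x')$ and Lemma 2 give
$$G\mathfrak b_1(x)\gtrsim2^{\mu\cdot K^+}\|G\mathfrak b\|_\infty\,\Omega(2^Kx)\gtrsim\mathfrak b(x).$$
Step $3^0$ now applies unchanged. ∎

## 4. Proofs of Propositions 1–4

### 4.1. Proof of Proposition 1

$1^0$. For $k_j\ge1$, the function $\varphi_{k_j}(2^{k_j}t)(e^{it}-1)^{-\ell_j}$ is smooth, compactly supported and independent of $k_j$. So $P_kf$ is the convolution of $\Delta^{\ell_j}_{2^{-k_j},j}f$ with a kernel of bounded $\mathbb L_1$-norm. Consequently
$$\|P_kf\|_{r_j}\lesssim2^{-\beta_jk_j},\qquad \|P_kf\|_1+\|P_kf\|_q\lesssim1,\qquad \|P_kf\|_u\lesssim2^{\mu\cdot k}.\tag{4.1}$$
The last bound comes from Lemma 2 and is used only for Theorem 2. By (2.1) and (T1),
$$c_k\theta^*_{k,J}\le J^{-1/w}c_k\|\theta_k\|_w\lesssim2^{s/w}\|P_kf\|_w .$$
This proves the first assertion.

$2^0$. Let $\|F\|_{[s]}$ be the supremum of the averages of $|F|$ over sets of measure $2^{-s}$. This is a translation invariant norm, bounded by $2^{s/w}\|F\|_w$. On the cell of index $l$ we have $\lambda_{k,l}\lesssim n2^{-|k|}\,\mathfrak p\star\Omega_k$. Hence
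$$\|\lambda_k\|_{(J)}\lesssim n2^{-|k|}\|\mathfrak p\star\Omega_k\|_{[s]}\le n2^{-|k|}\|\mathfrak p\|_{[s]}.\tag{4.2}$$
Since $\|\mathfrak p\|_1=1$, this settles the case $s\le0$.

Let $s>0$. By (T1) and Lemma 2, $\|P_K\mathfrak p\|_{[s]}\lesssim2^{(s\wedge|K|)/w-\mu\cdot K}\|P_Kf\|_w$. In view of its spectrum, $\mathfrak p\star\Omega_k=\sum_{K\le k}\Omega_k\star P_K\mathfrak p$. So (4.1) yields
$$\|\mathfrak p\star\Omega_k\|_{[s]}\lesssim\sum_{K\le k}2^{A(K,s\wedge|K|)-\mu\cdot K}\le(1+|k|)^d\,2^{W(k,s)}.\tag{4.3}$$
It remains to remove the factor $(1+|k|)^d$ under (a), (b) and (c).

$3^0$. Under (a), $\|\mathfrak p\|_\infty\lesssim1$, and (4.2) concludes. If $u\vee q\vee r^*=\infty$, boundedness is immediate and does not use Assumption 2. If $y<\min_j\mu_j$, Lemma 1(iii) gives $\|P_K\mathfrak p\|_\infty\lesssim2^{(y-\min_j\mu_j)|K|}$, which is summable.

$4^0$. Under (b) we may assume $y>\mu_1\ge 0$. We claim that $\|f\|_{[s]}\lesssim2^{ys}$ for all $s$, that is, $f$ is bounded in weak $\mathbb L_{1/y}$. This is clear if $s\le0$ or $y\in\{1/q,1/r^*\}$. If $y=\sigma$ and $s>0$, use
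$$\|f\|_{[s]}\lesssim\sum_{K\ge0}2^{A_0(K,s\wedge|K|)}.$$
The exponent has maximum $\sigma s$. At a maximizer, $|K|\ge s$ and $K\le k(\sigma s,s)$. Since $|k(\sigma s,s)|=s$, the maximizer is unique, and (T2) proves the claim.

For $\mu_1<t<1$, the operator $G$ maps $\mathbb L_{1/t}$ boundedly into $\mathbb L_{1/(t-\mu_1)}$. This is trivial for $\alpha<1$. For $\alpha=1$, Assumption 2 and the Marcinkiewicz multiplier theorem reduce it to the tensor power of the one-dimensional Bessel potential of order $\mu_1$. For the latter, apply the Hardy–Littlewood–Sobolev inequality in each variable, together with Minkowski's inequality (see Stein, 1970, Chapters IV and V).

Real interpolation gives the same mapping property for the weak spaces. Hence $\|\mathfrak p\|_{[s]}\lesssim2^{(y-\mu_1)s}\wedge2^{s/u}=2^{\eta s}$ for $s>0$, and (4.2) concludes.

$5^0$. We now specify (c). Consider the polyhedra $\{(a,K):0\le K\le k,\ a\le A_0(K,s\wedge|K|)\}$ and their sections by the hyperplanes $|K|=\text{const}$. Their edge directions belong to a finite set determined by $\vec\beta,\vec r,q$. Condition (c) requires that the linear form $a-\mu\cdot K$ vanish on none of these directions. It implies that the concave function
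$$\Phi(K)=A_0(K,s\wedge|K|)-\mu\cdot K$$
has a unique maximizer on the box $0\le K\le k$ and on each section of the box.

If $W:=W(k,s)=s/u$, use (4.2) and $\|\mathfrak p\|_u\lesssim1$. Otherwise $W<s/u$, and the exponent in (4.3) has the same maximizers as $\Phi(K)\wedge(|K|/u)$. There are two cases.

- Some maximizer has $|K|/u>W$. It is then a local, hence global, maximizer of $\Phi$. So $\max\Phi=W$, and every maximizer maximizes $\Phi$ on the box.
- All maximizers lie on the section $|K|=uW<|k|$. On this section $\Phi\le W$, since otherwise a small increase of $K$ would give a value above $W$. So every maximizer maximizes $\Phi$ on the section.

In both cases the maximizer is unique. The constant in (T2) does not depend on $(k,s)$, so the sum in (4.3) is $\lesssim2^W$. ∎

### 4.2. Proof of Proposition 2

Fix $k$ and omit it from the notation. We use repeatedly the inequality $(x+x')^*_J\le x^*_{\lceil J/2\rceil}+x'^*_{\lceil J/2\rceil}$.

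Truncate the coordinate of $\zeta$ of rank $J$ at the level $\Xi_J$. This gives $\zeta=\zeta'+\zeta''$ with
$$\zeta'^*_J\le\Xi_J,\qquad \|\zeta''\|_p^p=\sum_J(\zeta_J^*-\Xi_J)_+^p.$$
Put $\theta'=\theta+\zeta''$, so that $\tilde\theta=\theta'+\zeta'$ and $\tilde\theta^*_J\le\theta'^*_{\lceil J/2\rceil}+\Xi_{\lceil J/2\rceil}$. The selection rule then implies
$$\hat\theta^*_J\le2\theta'^*_{\lceil J/2\rceil},\qquad(\tilde\theta-\hat\theta)^*_J\le2\Xi_{\lceil J/2\rceil}.$$
Since $\hat\theta-\theta'=\zeta'-(\tilde\theta-\hat\theta)$, we get $(\hat\theta-\theta')^*_J\le3(\theta'^*\wedge\Xi)_{\lceil J/4\rceil}$. Therefore
$$(\hat\theta-\theta)^*_J\le3(\theta^*\wedge\Xi)_{\lceil J/16\rceil}+4\zeta''^*_{\lceil J/16\rceil}.$$

Split $\hat\theta-\theta$ coordinatewise into two vectors according to this bound. The second has $\ell_p$-norm $\lesssim\|\zeta''\|_p$. By (T1), its contribution to the risk, summed over $k$, is $\lesssim\mathcal E_n$.

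Divide the first vector into the groups of ranks $2^i\le\lceil J/16\rceil<2^{i+1}$, and put $s=|k|-i$. Each group has $2^{i+4}$ entries. The corresponding part $F_{k,s}$ of $\hat f-f$ satisfies
$$\|F_{k,s}\|_\infty+2^s\|F_{k,s}\|_1\lesssim c_k(\theta^*_k\wedge\Xi_k)_{2^{|k|-s}}.$$
Apply (T5) to $F_s=\sum_kF_{k,s}$, take expectations, and use Minkowski's inequality. This gives the first term of (3.5). The last term accounts for the blocks that are not estimated. ∎

### 4.3. Proof of Proposition 3

$1^0$. Let $\xi$ be a sum of independent, centered, uniformly bounded variables, with variance at most $v$. Bernstein's inequality for $v\ge1$ and Bennett's inequality for $v<1$ give
$$\mathbb P\{|\xi|>C(\sqrt{vx}+x)\}\le2(v\wedge1)^xe^{-x},\qquad x\ge1 .$$
Integrating, we obtain for each $M\ge1$
$$\mathbb E(|\xi|-C_M)_+^{2M}\le C_Mv^M,\qquad \mathbb E\big(|\xi|-C\sqrt{v\ln n}-C\ln n\big)_+\lesssim v/n.\tag{4.4}$$

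Now let $\xi$ be one of the vectors $\zeta_k$, $\sum_i\epsilon_i\Psi_k(Z_i)$ or $N_k-\lambda_k$. By Lemma 2 and (T1), the sequence $v$ of its coordinate variances is dominated by the convolution of $\lambda_k$ with a sequence of bounded $\ell_1$-norm. Thus
$$\|v\|_{(J)}\lesssim\bar\lambda_{k,J},\qquad \|v\|_w\lesssim\|\lambda_k\|_w,\qquad\|v\|_1\lesssim n.\tag{4.5}$$
The second bound in (4.4) gives
$$\mathbb E\|\xi\|_{(J)}\lesssim\sqrt{\bar\lambda_{k,J}\ln n}+\ln n.\tag{4.6}$$
Alternatively, treat the $J$ coordinates of largest variance separately. For the others use $\|x\|_{(J)}\le J^{-1/(2M)}\|x\|_{2M}$ and the first bound in (4.4). With $1/(2M)\le\varepsilon$, this gives
$$\mathbb E\|\xi\|_{(J)}\lesssim\|v\|_{(J)}^{1/2}+1+\Big(\frac1J\sum_{i>J}(v_i^*)^M\Big)^{\frac1{2M}}\lesssim1+\sum_{i\ge0}2^{\varepsilon i}\bar\lambda_{k,2^iJ}^{1/2}.\tag{4.7}$$
By (T3), both bounds extend to every fixed moment of $\|\xi\|_{(J)}$, and hence of $\hat R_{k,J}$. They also hold for the moments of $\hat U'_{k,J}$, because $\|N_k\|^{1/2}_{(J)}\le\|\lambda_k\|^{1/2}_{(J)}+1+\|N_k-\lambda_k\|_{(J)}$.

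$2^0$. Put $V_{k,J}=\sup_{h\in\mathcal H_J}n\mathbb E\langle h,\Psi_k(Z_1)\rangle^2$. For $h\in\mathcal H_J$ let $H(z)=\sum_lh_l\psi_k(l-z)$.

In the setting of Theorem 2, $\|\psi_k\|_1\lesssim1$. By (T1), the suprema of $|H|$ over the unit cells form a sequence with $\ell_\infty$-norm $\lesssim1/J$ and $\ell_1$-norm $\lesssim1$. Hence
$$b_{k,J}\lesssim1/J,\qquad V_{k,J}\lesssim\|\lambda_k\|_{(J)}/J,\qquad \hat V_{k,J}\lesssim\|N_k\|_{(J)}/J.\tag{4.8}$$
In the setting of Theorem 3, Plancherel's identity gives $\|H\|_\infty\lesssim\|H\|_2\lesssim\|h\|_2\le J^{-1/2}$. Since $\mathfrak p$ is bounded, $V_{k,J}\lesssim n2^{-|k|}/J$. Also $\bar\lambda_{k,J}=n/(J\vee2^{|k|})$. So in both settings
$$b_{k,J}\lesssim J^{-1/2},\qquad V_{k,J}\lesssim\bar\lambda_{k,J}/(J\wedge2^{|k|}).\tag{4.9}$$

$3^0$. Omit the indices. Symmetrization and the contraction principle give $\mathbb E\hat V\le V+4b\,\mathbb E\hat R$. The variable $\hat V$ is a seminorm of $\sum_i\Psi(Z_i)\otimes\Psi(Z_i)$, so (T3) gives $[\hat V]_p\lesssim V+b\,\mathbb E\hat R+b^2$. Therefore
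$$[\hat U(x_k)]_p\lesssim1+\mathbb E\hat R+\sqrt{x_kV}+x_kb .$$
Together with (4.6), (4.7), (4.9) and $x_k\lesssim2^{|k|}$, this proves (3.6) and (3.7).

Finally, $\mathbb ET_{k,m}\le\|\lambda_k\|_m^m$. Markov's inequality then gives $[\hat x_k]_{2p}\lesssim\ln(e+\|\lambda_k\|_m)$ for fixed $m$. The last assertion follows from $[\Xi]_p\le[\hat x_k]_{2p}[\hat U']_{2p}$. ∎

### 4.4. Proof of Proposition 4

In this proof no constant depends on $\mathbb F$.

$1^0$. *Deviations.* Fix $k,J$, and choose $h\in\mathcal H_J$ with $n\mathbb E\langle h,\Psi_k(Z_1)\rangle^2\ge V/2$. The Chernoff bound for the lower tail of $\sum_i\langle h,\Psi_k(Z_i)\rangle^2$ shows that $V\le4\hat V+16b^2x$ with probability at least $1-e^{-x}$. By (T4) and $\zeta^*_J\le\|\zeta\|_{(J)}$, we can choose an absolute constant $C_0$ so that
$$\mathbb P\{\zeta^*_{k,J}>\hat U_{k,J}(x)\}\le3e^{-x}.\tag{4.10}$$
In the setting of Theorem 2, (4.8) gives $\hat U_{k,J}(xJ)\le C_1x\hat U'_{k,J}$ for $x\ge1$. Hence
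$$\mathbb P\{\zeta^*_{k,J}>x\hat U'_{k,J}\}\le3e^{-xJ/C_1},\qquad x\ge C_1.\tag{4.11}$$

$2^0$. *The first threshold.* We have $\sup_z\|\Psi_k(z)\|_2\lesssim1$. By (T3), $[\zeta^*_{k,J}]_w\le J^{-1/2}[\,\|\zeta_k\|_2]_w\lesssim\sqrt{n/J}$ for every fixed $w$. Use this with $w=2p$ and $w=2p+4$. Since $\hat U\ge1$, the Cauchy–Schwarz inequality and (4.10) give
$$\sum_J\mathbb E\big(\zeta^*_{k,J}-\hat U_{k,J}(x_k)\big)_+^p\lesssim e^{-x_k/2}\sum_J\Big(\frac nJ\Big)^{p/2}\Big(1\wedge\frac nJ\Big)\lesssim e^{-pB|k|}\big(n+n^{p/2}\ln n\big).$$
As $c_k\le2^{(B-1)|k|}/n$, the contribution to $\mathcal E_n$ is $\lesssim n^{1/p-1}+n^{-1/2}\ln n$. This completes the proof for $\hat f^\circ$.

For the thresholds (2.2), put
$$\pi_k=\max_{K\le k}2^{-B|k-K|}(\|\theta_K\|_\infty\wedge1).$$
We shall choose $\gamma_m$ so that, for all $n$, $k$ and $f$,
$$\sum_J\mathbb E\big(\zeta^*_{k,J}-\gamma_m\ln(e+T_{k,m})\,\hat U'_{k,J}\big)_+^p\le(2^{-m}\pi_k)^p.\tag{4.12}$$
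This suffices. Indeed, we may sum over $m$, and $c_k\le2^{(B-1)|k-K|}c_K$ gives
$$\sum_kc_k2^{-|k|/p}\pi_k\lesssim\sum_Kc_K2^{-|K|/p}(\|\theta_K\|_\infty\wedge1).$$
Fix $m$; constants below may depend on it. Put $\Lambda=\|\lambda_k\|_m$ and $\lambda^*=\|\lambda_k\|_\infty$.

$3^0$. *An isolated peak of $\mathfrak p$ forces a large coefficient of $f$.* Let $F=n2^{-|k|}\mathfrak p\star\Omega_k$. Then $\lambda^*\lesssim\|F\|_\infty$, $\|F\|_m\lesssim2^{-|k|/m}\Lambda$ and $F=\sum_{K\le k}P_KF$. On the one hand,
$$\|P_KF\|_\infty\lesssim2^{|K|/m}\|F\|_m\lesssim2^{-|k-K|/m}\Lambda .$$
On the other hand, Lemma 2 and (2.1) give
$$\|P_KF\|_\infty\lesssim n2^{-|k|-\mu\cdot K}c_K\|\theta_K\|_\infty\le\|\theta_K\|_\infty.$$
Take $M=2+Bm$ and bound the minimum below by a weighted geometric mean:
$$\frac{\lambda^*}{1+\Lambda}\lesssim\sum_{K\le k}\min\big\{2^{-|k-K|/m},\,2^{B|k-K|}\pi_k\big\}\lesssim\pi_k^{1/M}.\tag{4.13}$$

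$4^0$. *Coincidences detect $\Lambda$.* We claim that
$$\mathbb P\{T_{k,m}<c\Lambda\}\le Ce^{-c\Lambda}.\tag{4.14}$$
We may assume $\Lambda\ge2m$. Form $H=\lfloor\Lambda/(2m)\rfloor$ disjoint subsamples of size $n'=\lfloor n/H\rfloor$. Since $\Lambda\le n$, we have $n'\ge m$, and also $\Lambda':=\Lambda n'/n\ge1$.

Let $T'$ count the $m$-subsets of one subsample that lie in a single cell. Then $\mathbb ET'\ge(\Lambda'/m)^m$. Classifying pairs of subsets by the size of their intersection, we get
$$\mathbb ET'^2\lesssim\sum_{i=0}^m\Lambda'^{\,2m-i}\lesssim\Lambda'^{\,2m}.$$
So $\mathbb P\{T'\ge1\}\ge(\mathbb ET')^2/\mathbb ET'^2\ge c'>0$. Thus $T_{k,m}$ dominates a binomial variable with parameters $H$ and $c'$, and (4.14) follows.

$5^0$. *Choice of $\gamma_m$.* Let $M'=m+2Mp$ and $\mathcal F_J=\{\zeta^*_{k,J}>\gamma\ln(e+T_{k,m})\hat U'_{k,J}\}$. For all large $\gamma$, (4.11) and (4.14) give
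$$\mathbb P(\mathcal F_J)\le\min\{Ce^{-c\Lambda},3e^{-\gamma J/C_1}\}+3(e+c\Lambda)^{-\gamma J/C_1}\lesssim e^{-\gamma J/(2C_1)}(1+\Lambda)^{-M'}.$$
On $\mathcal F_J$ we have $\|\zeta_k\|_\infty>\gamma$. For all large $\gamma$, (4.4) and (4.5) give
$$\mathbb E\,\|\zeta_k\|_\infty^{2p}\mathbf 1\{\|\zeta_k\|_\infty>\gamma\}\lesssim\|\lambda_k\|_{M'}^{M'}\le(\lambda^*)^{2Mp}\Lambda^m .$$
The constants in these two bounds do not depend on $\gamma$. By the Cauchy–Schwarz inequality and (4.13), the left side of (4.12) with $\gamma_m=\gamma$ is
$$\lesssim\Big(\frac{\lambda^*}{1+\Lambda}\Big)^{Mp}\sum_{J\ge1}e^{-\gamma J/(4C_1)}\lesssim\pi_k^p\,e^{-\gamma/(4C_1)}.$$
Taking $\gamma_m$ large enough proves (4.12). ∎

## 5. Appendix

### 5.1. Proof of Lemma 1

(i) The function $A$ is concave and nondecreasing in $s$. So (1.2) is the value of a linear program in which $(k,s)$ enters linearly on the right-hand side. This gives the stated properties. For $s\le0$ we have $A(K,s)\le s=A(0,s)$.

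(ii) We have $\mu\cdot k(a,s)=sY-aX$. The three conditions say that $a\le ts$ for each
$$t\in\{1,\ 1/q,\ 1/r_1,\dots,1/r_d,\ \sigma,\ (Y+1/u)/(1+X)\}.$$
The smallest of these numbers is $t^*$ and the largest is $1$, which proves the equivalence. Taking $K=k$ in (1.2) gives $W(k,s)\ge a-\mu\cdot k$, and (3.1) follows. Its right side is at least $s_+-a$, which is positive on $\mathcal C\setminus\{0\}$ because $t^*<1$.

(iii) If $a=A_0(K,S)$, then $K\le k(a,S)$. So $k(a,S)\ge0$ and $|k(a,S)|\ge S$. Together with $a\le S/q$, this gives $a\le yS$. Hence, for $s\ge0$ and $S=s\wedge|K|$, the expression maximized in (1.2) is at most
$$S\big[(y-\min_j\mu_j)\wedge1/u\big].$$
It vanishes at $K=0$. This proves all the claims except the lower bound on $\eta$ when $y>\mu_1=\dots=\mu_d$.

In that case choose $0\le K\le k(y,1)$ with $|K|=1$, which is possible since $y\le\sigma\wedge 1/r^*$. For $t\le t^*$ we have $K\le k(t,1)$, and $A(K,1)-\mu_1\ge(y-\mu_1)\wedge1/u$. ∎

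### 5.2. Proof of Lemma 2

The first claim is immediate. If $\alpha<1$, Wiener's lemma shows that $G^{-1}$, like $G$, is convolution with a finite measure. All the claims follow.

Let $\alpha=1$. The symbols $\varphi_k(2^kt)\,[2^{\mu\cdot k}\check g(2^kt)]^{\pm1}$ are supported in $[-2,2]^d$, with $|t_j|\ge1/2$ whenever $k_j\ge1$. By Assumptions 1 and 2, their derivatives $\mathfrak D^I$ are bounded uniformly in $k$. Moreover,
$$\|F\|_1\lesssim\Big\|F\prod_j(1+|x_j|)\Big\|_2\lesssim\sum_I\|\mathfrak D^I\check F\|_2 .$$
So the kernels of $(2^{\mu\cdot k}G)^{\pm1}P_k$ are bounded in $\mathbb L_1$. The two-sided estimate follows from $P_k=\sum_{\|k'-k\|_\infty\le1}P_{k'}P_k$. For the last claim write $F=\sum_{K\le k+4}P_KF$ and use $\sum_{K\le k+4}2^{\mu\cdot K}\lesssim2^{\mu\cdot k}$. ∎

### 5.3. Proof of Lemma 3

Let $k\ge0$, $s\le|k|$ and $a\le\bar A(k,s)$. Then $k\le k':=k(a,s)$, and $(a,s)\in\mathcal C$ by Lemma 1(ii). When $\bar A=A_0$, we use here that $t^*=y$. Since $s/p-a$ is positive on $\mathcal C\setminus\{0\}$,
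$$s/p-a\gtrsim|a|+|s|\gtrsim|k|+|s|.$$
This proves (3.2).

By homogeneity we may take $\nu=1$. Let $a$ be the value of the square bracket in $E_1(k,s,s')$ or in $E'_1(k,s)$. By Lemma 1, $\bar W(k',s)=W(k',s)$. Using (3.1), we obtain in the two cases respectively
$$1\le\bar W(k,s')+|k|+2\mu\cdot k-2a\le\Gamma(a,s)-|k'-k|,$$
$$1\le|k|+\mu\cdot k-a\le\Gamma(a,s)-|k'-k|.$$
In both cases $a-s/p\le-\varrho\,\Gamma(a,s)\le-\varrho$.

Equality forces $(a,s)$ to minimize (1.3) and $k=k'$, so that $(k,s)\in O$. In the first case it also forces $\bar W(k,s')=\bar W(k,s)$. If $p$ is neither critical nor sparse, this means $s'=s$.

The function $E_1(k,s,s)$ equals $-\varrho$ on $O$. Thus (T2) gives (3.4), and (3.3) for $E_1$. It also gives (3.3) for $E_1'$ if $\max E'_1=-\varrho$. If $\max E_1'<-\varrho$, the same bound holds with a smaller $c$, because both $O$ and $\operatorname{Argmax}E_1'$ are bounded by (3.2). ∎
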